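\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{topic}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\large On Sinkhorn's algorithm for unitary matrices}

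\bigskip
\noindent{\small
Abstract: Every unitary matrix can be multiplied on both sides by diagonal
unitary matrices so that all its row and column sums become $1$. De Vos and
De Baerdemacker proposed a version of Sinkhorn's iteration for finding such a
scaling, and its convergence has remained an open question. We show that in every
size $n \geq 3$ the iteration fails on a non-empty open set of matrices. It can be
trapped at a local maximum where the entries add up to little more than
$2\sqrt{n-1}$, in place of $n$, and this bound is sharp. Random restarts do not
repair the failure, and no continuous iteration that is stable at the isolated
solutions avoids it. Next, we show that a typical matrix behaves very differently.
For a Haar random unitary matrix, with probability at least $1 - e^{-n}$, every
local maximum has entry sum $n - O(\log n)$, and the iteration converges to a
matrix with such an entry sum.

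\medskip
\noindent{\it Keywords: Sinkhorn normal form, biunimodular vector, alternating
projections, random unitary matrix.}\\
2020 {\it Mathematics subject classification:} 15B10, 15A21, 60B20, 65F35, 90C26.
}

\section{Introduction}

\begin{topic}{\bf Background on matrix scaling:}
By a {\it line} of a matrix we mean a row or a column. Sinkhorn \cite{si} proved
that if the rows and the columns of a square matrix with positive entries are
alternately divided by their sums, then the resulting matrices converge to one
whose line sums are all $1$. Motivated by the synthesis of quantum circuits,
De Vos and De Baerdemacker \cite{dd} conjectured that a similar procedure does the
same for every unitary matrix. Their candidate divides each line by the
{\it phase} of its sum, so that the matrix stays unitary. The scaling that they
were looking for does exist.

\begin{theorem}[Idel, Wolf \cite{iw}]
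For every $U \in U(n)$ there are diagonal unitary matrices $D_1$, $D_2$ such that
all line sums of $D_1 U D_2$ are equal to $1$.
\label{t-iw}
\end{theorem}

The matrix $D_1 U D_2$ is called a {\it Sinkhorn normal form} of $U$.
Equivalently, $U$ has a {\it biunimodular vector}, that is, a vector $x$ such that
all entries of $x$ and of $Ux$ have modulus $1$. Theorem \ref{t-iw} is deduced
from the non-displaceability of the Clifford torus in complex projective space
\cite{bep}, \cite{cho}. That argument does not tell us how to find $x$, and it
leaves the algorithmic half of the conjecture open:
{\it Does the iteration of \cite{dd} converge to a Sinkhorn normal form?}
The survey \cite{id} records its convergence as unknown.

Some inputs fail for a trivial reason; for instance, a real matrix stays real.
One would hope to escape from such accidents by a small perturbation. F\"uhr and
Rzeszotnik \cite{fr} study the same iteration. They point out that it may approach
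a fixed point that is not biunimodular, and they use several random starting
vectors. So the question is whether there are traps that survive perturbation,
how bad they can be, and whether they matter for most matrices. We answer these
three questions.
\end{topic}

\begin{topic}{\bf Summary of results:}
The iteration, which is written out in \ref{algo}, never decreases the function
$S(x) = \norm{Ux}_1$ on the torus of vectors with entries of modulus one. The value
$S(x)$ is the entry sum of the current matrix. It is at most $n$, with equality
exactly at the normal forms. Sections \ref{s-local} and \ref{s-fail} determine
the worst case (see \ref{t-lower} and \ref{t-fail}):

\medskip
\noindent{\it Every local maximum of $S$ has value at least $2\sqrt{n-1}$.
For $n \geq 3$, every interval between $2\sqrt{n-1}$ and $n$ contains the limiting
entry sum for all $U$ in some non-empty open subset of $U(n)$.}
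\medskip

In particular, $n \leq 2$ are the only sizes in which all local maxima are always
global. We also find open sets of matrices on which a random start fails with
probability $1 - e^{-\gamma n}$ (see \ref{t-restart}). The failure is not a
peculiarity of this particular iteration. It is shared by every continuous
iteration for which isolated solutions are asymptotically stable
(see \ref{t-other}).

In section \ref{s-random} we show that the conjecture is nearly true for most
matrices (see \ref{t-random}):

\medskip
\noindent{\it Let $U$ be Haar distributed. With probability at least $1 - e^{-n}$,
every local maximum of $S$ has value $n - O(\log n)$, and the iteration converges to
a matrix whose $2n$ line sums $\ell_j$ are positive and satisfy
$\sum_j (\ell_j - 1)^2 = O(\log n)$.}
\medskip

The proof is a comparison of volumes. At a local maximum, the real part of the
scaled matrix remains a contraction after each line is divided by the square root
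of its sum. If the entry sum is $n - \Delta$, this confines the real part to a set
whose volume is at most $e^{-n\Delta}$ times that of the set of all contractions.
Lemma \ref{l-volume} turns this into a bound on the probability, and the bound is
small enough to cover all scalings of $U$ at once.
Appendix \ref{ap} contains the proof that the iteration almost surely converges and
avoids saddle points.
\end{topic}

\begin{topic}{\bf What is not proved:}
We do not decide whether the limit is an exact normal form with probability tending
to one, and we do not claim that the order $\log n$ is optimal. We have no bound on
the number of steps that the iteration takes, although a second order method attains
the same accuracy in polynomially many steps (see \ref{r-poly}). The computational
complexity of finding a normal form of an arbitrary unitary matrix remains open.
\end{topic}

\begin{topic}{\bf Notation:}
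Throughout, $n \geq 2$. Let $\TT$ be the unit circle, and let $X = \TT^n/\TT$ be the
quotient by scalars. The class of $x$ in $X$ is $[x]$. Put $\sgn z = z/\abs{z}$ for
$z \neq 0$ and $\sgn 0 = 1$; nothing below depends on the last choice. Functions and
products of vectors are taken entrywise, as is the real part of a matrix. We write
$\one = (1, \dotsc, 1)$, $\abs{v}$ for the Euclidean norm of a vector, $D_v$ for the
diagonal matrix with diagonal $v$, and $\norm{\cdot}$ for the operator norm.
Given $U \in U(n)$ and $x, y \in \TT^n$, let
\begin{equation*}
A(x,y) = D_y^* U D_x, \qquad F(x,y) = \re (y^* U x), \qquad
S(x) = \norm{Ux}_1 = \max_{y \in \TT^n} F(x,y).
\end{equation*}
Thus $F(x,y)$ is the real part of the entry sum of $A(x,y)$. Since $\abs{Ux}^2 = n$,
\begin{equation}
\sum_j \bigl( \abs{(Ux)_j} - 1 \bigr)^2 = 2(n - S(x)).
\label{e-defect}
\end{equation}
\end{topic}

\begin{topic}{\bf Algorithm:}
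\label{algo}
{\it Start with $x_0 = \one$, unless another starting vector is specified. Let}
\begin{equation*}
y_k = \sgn(U x_k), \qquad x_{k+1} = \sgn(U^* y_k), \qquad A_k = A(x_k, y_k).
\end{equation*}
The choice of $y_k$ makes the row sums non-negative, and the choice of $x_{k+1}$ does
the same for the column sums. Up to scalar factors, this is the algorithm of
\cite{dd}. It is also the alternating projection method of Gerchberg and Saxton
\cite{gs} with constant moduli. We write $x_{k+1} = T_U(x_k)$. Where no zero
entries occur, $T_U$ is smooth and induces a map on $X$, denoted by the same symbol.
Starting at $x_0$ amounts to running the algorithm on $U D_{x_0}$ from $\one$.
The entry sum of $A_k$ is $S(x_k)$, and
\begin{equation}
S(x_k) = F(x_k, y_k) \leq F(x_{k+1}, y_k) = \norm{U^* y_k}_1 \leq S(x_{k+1}).
\label{e-monotone}
\end{equation}
\end{topic}

\section{The local maxima}
\label{s-local}

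\begin{topic}{\bf The second variation:}
For $A \in U(n)$, let $R = \re A$, $r = R\one$ and $c = R^T \one$. For
$\eta, \xi \in \RR^n$ put
\begin{equation*}
Q_A(\eta, \xi) = \sum_{j,l} R_{jl} (\eta_j - \xi_l)^2
= \eta^T D_r \eta + \xi^T D_c \xi - 2 \eta^T R \xi .
\end{equation*}
If $A = A(x,y)$, then up to terms of third order,
\begin{equation}
F(x e^{i\xi}, y e^{i\eta}) = F(x,y) + \sum_{j,l} \im(A_{jl}) (\eta_j - \xi_l)
- \tfrac{1}{2} Q_A(\eta, \xi).
\label{e-taylor}
\end{equation}
So $(x,y)$ is a critical point of $F$ if and only if the line sums of $A$ are real.
In that case $A\one = r$ and $A^* \one = c$, hence
\begin{equation}
Ac = \one, \qquad A^T r = \one, \qquad \abs{r}^2 = \abs{c}^2 = n .
\label{e-critical}
\end{equation}
\end{topic}

\begin{definition}
Call $A \in U(n)$ {\it positive} if its line sums are real and strictly positive.
For such $A$, let $N = D_r^{-1/2} R D_c^{-1/2}$. Then $N$ takes $D_c^{1/2}\one$ to
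$D_r^{1/2}\one$ and $N^T$ takes it back, so $1$ is a singular value of $N$. Let
$\kappa(A)$ be the largest of the other $n-1$ singular values. A positive matrix is
{\it stable} if $\kappa(A) \leq 1$, or equivalently if $Q_A \geq 0$. It is
{\it attracting} if $\kappa(A) < 1$. In that case $Q_A$ vanishes only on the multiples
of $(\one, \one)$.
\end{definition}

The fact that a maximum of a sum of moduli of linear forms avoids the zeros of the
forms appears in \cite[section 3]{ba}, for root systems of unitary reflection groups.
Part (a) below is a version of this on the torus.

\begin{lemma}
(a) If $x$ is a local maximum of $S$, then $A(x, \sgn Ux)$ is stable.
\par
(b) Suppose that $A = A(x,y)$ is positive. Then $[x]$ is a fixed point of $T_U$ and
$T_U$ is smooth near it. For a suitable inner product, the derivative of $T_U$ at
$[x] \in X$ is positive semidefinite, with largest eigenvalue $\kappa(A)^2$.
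If $A$ is attracting, then $[x]$ is a strict local maximum of $S$ on $X$.
\label{l-local}
\end{lemma}
\begin{proof}
(a) Let $y = \sgn Ux$, and let $V$ be an open neighborhood of $x$ on which
$S \leq S(x)$. Then $F \leq F(x,y)$ on $V \times \TT^n$. By \eqref{e-taylor}, at any
point of $V \times \TT^n$ where $F$ equals $F(x,y)$, the line sums are real and
$Q \geq 0$. The line sums are the diagonal coefficients of $Q$, so they are
non-negative.

Suppose that some line of $A(x,y)$ has sum $0$. Multiplying this line by $e^{it}$
does not change $F$, so $Q \geq 0$ continues to hold for all small $t$. If a diagonal
coefficient of a semidefinite form vanishes, then the form does not involve the
corresponding variable. So the real part of the rotated line is zero for all small
$t$. Then the line is zero, which is impossible in a unitary matrix.

(b) Positivity says that $y = \sgn Ux$ and $x = \sgn U^* y$, and that no zero entries
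occur. To first order, $\sgn(U(x e^{i\xi})) = y e^{i\eta}$ with
$\eta = D_r^{-1} R \xi$, and $\sgn(U^*(y e^{i\eta})) = x e^{i\xi'}$ with
$\xi' = D_c^{-1} R^T \eta$. So the derivative of $T_U$ on $\TT^n$ is
$D_c^{-1/2} N^T N D_c^{1/2}$. Passing to $X$ removes the eigenvector $\one$, which has
eigenvalue $1$. The last assertion follows from \eqref{e-taylor}, since
$S(x') = F(x', \sgn Ux')$ and $\sgn Ux'$ is continuous near $x$.
\end{proof}

\begin{theorem}
The entry sum of a stable matrix is at least $2\sqrt{n-1}$. So $S(x) \geq 2\sqrt{n-1}$
at every local maximum $x$ of $S$.
\label{t-lower}
\end{theorem}
\begin{proof}
Let $s = \sum_j r_j = \sum_l c_l$ be the entry sum. By \eqref{e-critical}, we have
$Rc = \one$ and $R^T r = \one$. Therefore
\begin{equation*}
0 \leq Q_A(r^{-1}, c) = \sum_l c_l^3 - \sum_j r_j^{-1}, \qquad
0 \leq Q_A(r, c^{-1}) = \sum_j r_j^3 - \sum_l c_l^{-1}.
\end{equation*}
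Adding these, we find that one of the vectors $r$, $c$, which we call $z$, satisfies
\begin{equation}
\sum_j (z_j^{-1} - z_j^3) \leq 0, \qquad \sum_j z_j^2 = n, \qquad \sum_j z_j = s.
\label{e-z}
\end{equation}
Let $m = \max_j z_j$. If $m = 1$, then $s = n \geq 2\sqrt{n-1}$. So assume $m > 1$.

\noindent{\it Claim: $m^2 \leq n-1$.}
Suppose not, and define $b > 0$ by $m^2 + (n-1) b^2 = n$. The inequality
$(m^2 - 1)(m^2 - n + 1) > 0$ says that $b < 1/m$. The remaining $z_j^2$ add up to less
than $1$, and $u^{-1/2} - u^{3/2}$ is convex on $(0,1]$. So
\begin{equation*}
\sum_j (z_j^{-1} - z_j^3) \geq m^{-1} - m^3 + (n-1)(b^{-1} - b^3)
= (m^2 - 1)(b + b^{-1} - m - m^{-1}) > 0 .
\end{equation*}
This contradicts \eqref{e-z} and proves the claim.

For $0 < t \leq m$ one has
\begin{equation*}
0 \leq t^{-1}(m^2 - t^2)(t - m^{-1})^2
= (m^2 - m^{-2})\, t - 2m + 2m^{-1} t^2 + (t^{-1} - t^3).
\end{equation*}
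Put $t = z_j$, sum over $j$ and use \eqref{e-z}. The result is
$s \geq 2n/(m + m^{-1})$. By the claim, this is at least $2\sqrt{n-1}$.
\end{proof}

\section{Matrices on which the algorithm fails}
\label{s-fail}

In this section $n \geq 3$. All the examples come from one family.

\begin{topic}{\bf The matrices $B_\theta$:}
\label{family}
Let $q = \sqrt{n-1}$. Define $\beta \in (0, \pi/4)$ by $\tan\beta = 1/q$, and put
$\theta_* = \pi/2 - 2\beta$. Let $\Pi$ be the plane spanned by $e = (1, 0, \dotsc, 0)$
and $f = q^{-1}(0, 1, \dotsc, 1)$. For $0 < \theta \leq \theta_*$, let $B_\theta$ be the
symmetric unitary matrix that acts on $\Pi^\perp$ as multiplication by $i$, and on $\Pi$ by
\begin{equation*}
e \mapsto -(\sin\theta)\, e + (\cos\theta) f, \qquad
f \mapsto (\cos\theta)\, e + (\sin\theta) f .
\end{equation*}
Since $\one = e + qf$, both the row sums and the column sums are $(a, b, \dotsc, b)$, where
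\begin{equation*}
a = q\cos\theta - \sin\theta = \sqrt{n}\, \cos(\theta + \beta), \qquad
b = q^{-1} \sqrt{n}\, \sin(\theta + \beta).
\end{equation*}
So $B_\theta$ is positive. Its entry sum is $a + q^2 b = n \sin(\theta + 2\beta)$, which
increases from $2\sqrt{n-1}$ to $n$ as $\theta$ goes from $0$ to $\theta_*$. We have $a > 1$
for $\theta < \theta_*$, and $a = b = 1$ for $\theta = \theta_*$.

The real part of $B_\theta$ is a reflection on $\Pi$ and is zero on $\Pi^\perp$. The matrix
$D_r = D_c$ preserves both subspaces. So $N$ is symmetric and vanishes on $\Pi^\perp$. On
$\Pi$ it has determinant $-1/(ab)$, and one of its eigenvalues is $1$. Hence
\begin{equation*}
\kappa(B_\theta) = \frac{1}{ab} = \frac{\sin 2\beta}{\sin(2\theta + 2\beta)} .
\end{equation*}
Thus {\it $B_\theta$ is attracting for $0 < \theta < \theta_*$.} For example, $n = 3$ and
$\sin\theta = 1/5$ give
\begin{equation*}
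\frac{1}{10}
\begin{pmatrix}
-2 & 4\sqrt{3} & 4\sqrt{3} \\
4\sqrt{3} & 1 + 5i & 1 - 5i \\
4\sqrt{3} & 1 - 5i & 1 + 5i
\end{pmatrix},
\end{equation*}
whose entry sum is $(1 + 8\sqrt{3})/5 < 3$.
\end{topic}

\begin{theorem}
Let $n \geq 3$ and $2\sqrt{n-1} \leq s_1 < s_2 \leq n$. There is a non-empty open set of
$U \in U(n)$ for which $A_k$ converges to an attracting matrix with entry sum in
$(s_1, s_2)$. The limit corresponds to a strict local maximum of $S$ on $X$.
\label{t-fail}
\end{theorem}
\begin{proof}
Choose $\theta < \theta_*$ such that the entry sum of $B_\theta$ lies in $(s_1, s_2)$. By
\ref{l-local}(b), in suitable Euclidean coordinates on $X$, the derivative of
$T_{B_\theta}$ at $[\one]$ has norm less than $1$. Take a small closed ball $V$ centered at
$[\one]$. Then the derivative has norm less than $1$ throughout $V$, and $T_{B_\theta}$ maps
$V$ into its interior. As $T_U(x)$ is smooth in $(U,x)$ near $(B_\theta, \one)$, the same is
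true of $T_U$ for all $U$ near $B_\theta$. So every orbit of $T_U$ in $V$ converges to the
unique fixed point $[x] \in V$.

Let $A = A(x, \sgn Ux)$. Its row sums are positive. Its column sums have a common phase,
because $[x]$ is fixed, so they are positive too. If $V$ is small and $U$ is close to
$B_\theta$, then $A$ is close to $B_\theta$. So $A$ is attracting and its entry sum is in
$(s_1, s_2)$.
\end{proof}

\begin{theorem}
There is a constant $\gamma > 0$ with the following property. For every $n \geq 3$ there is a
non-empty open set of $U \in U(n)$ such that, for $x_0$ uniformly distributed in $\TT^n$,
\begin{equation*}
\Prob \bigl( S(x_k) \leq (1 - \gamma) n \text{ for all } k \bigr) \geq 1 - e^{-\gamma n}.
\end{equation*}
\label{t-restart}
\end{theorem}
\begin{proof}
Let $B$ be the $3 \times 3$ matrix displayed in \ref{family}. Let $V \subseteq \TT^3$ be the
preimage of a ball as in the last proof, so small that
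$\sum_j (\abs{(Bx)_j} - 1)^2 \geq 2\delta$ on $V$ for some $\delta > 0$. Let $\rho > 0$ be the
measure of $V$. Let $U_0$ be the direct sum of $m = \lfloor n/3 \rfloor$ copies of $B$ and an
identity matrix.

Suppose that $U$ is close enough to $U_0$, and that one of the $m$ blocks of a vector
$x \in \TT^n$ lies in $V$. Whatever the other coordinates are, the same block of $T_U(x)$
lies in $V$, and this block contributes at least $\delta$ to the left side of
\eqref{e-defect}. By Hoeffding's inequality, with probability at least
$1 - e^{-\rho^2 m/2}$, at least $\rho m/2$ blocks of $x_0$ lie in $V$. In that case
$n - S(x_k) \geq \delta \rho m/4$ for all $k$. Finally, $m \geq n/5$.
\end{proof}

One may try to replace the algorithm by a better one. The obstacle is that an isolated
solution can disappear when the matrix is perturbed.

\begin{lemma}
There is a compact neighborhood $W$ of $[\one]$ in $X$ such that $[\one]$ is the only
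biunimodular point of $B_{\theta_*}$ in $W$, while $B_\theta$ has no biunimodular point in $W$
if $\theta$ is slightly less than $\theta_*$.
\label{l-fold}
\end{lemma}
\begin{proof}
Let $\theta \leq \theta_*$ be close to $\theta_*$. Let $x$ be a biunimodular vector of
$B_\theta$ which is close to $\one$ and has $x_1 = 1$. Write $x_j = u + w_j$ for $j \geq 2$,
where $\sum w_j = 0$. Then $(B_\theta x)_j = u' + i w_j$ for $j \geq 2$, with $u'$ independent
of $j$. Both $u$ and $u'$ are close to $1$, and each $w_j$ is close to $0$.

Consider the map $w \mapsto (\abs{u + w}^2, \abs{u' + iw}^2)$. For $u = u' = 1$ its derivative
at $0$ is $(2\re w, -2 \im w)$. So the map is injective on a fixed disc about $0$, for all
$u, u'$ near $1$. It sends every $w_j$ to $(1,1)$. Hence the $w_j$ are equal, and so they are
zero. Now $u = e^{it}$, and
\begin{equation*}
1 = \abs{(B_\theta x)_1}^2 = \abs{q e^{it} \cos\theta - \sin\theta}^2
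= a^2 + 2q \sin\theta \cos\theta \, (1 - \cos t).
\end{equation*}
This is impossible if $\theta < \theta_*$, since then $a > 1$. If $\theta = \theta_*$, it forces
$x = \one$.
\end{proof}

\begin{theorem}
Let $n \geq 3$.
\par
(a) Let $(U, p) \mapsto \Phi_U(p)$ be a continuous map from $U(n) \times X$ to $X$. Suppose that
every isolated biunimodular point of $U$ is an asymptotically stable fixed point of $\Phi_U$.
Then, for a non-empty open set of pairs $(U,p)$, the orbit of $p$ under $\Phi_U$ stays in a
compact set that contains no biunimodular point of $U$.
\par
(b) Let $\Psi \colon U(n) \times X \to [0, \infty)$ be continuous, and suppose that
$\Psi(U,p) = 0$ exactly when $p$ is biunimodular for $U$. Then, for a non-empty open set of $U$,
the function $\Psi(U, \cdot)$ has a local minimum with positive value.
\label{t-other}
\end{theorem}
\begin{proof}
Let $U_* = B_{\theta_*}$ and let $W$ be as in \ref{l-fold}. The matrices with no biunimodular
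point in $W$ form an open set, and $U_*$ lies in its closure.

(a) Choose a compact neighborhood $V$ of $[\one]$ whose orbits under $\Phi_{U_*}$ stay in the
interior of $W$ and converge to $[\one]$. Choose an open neighborhood $V'$ of $[\one]$ whose
orbits stay in the interior of $V$. By compactness there is $K \geq 1$ such that every orbit
starting in $V$ has visited $V'$ by time $K$. So $\Phi_{U_*}^K$ maps $V$ into its interior, and
$\Phi_{U_*}^k$ maps $V$ into the interior of $W$ for $k \leq K$. Both statements persist for $U$
near $U_*$. For such $U$, all orbits starting in $V$ stay in $W$.

(b) For $U = U_*$, and so for all nearby $U$, the value $\Psi(U, [\one])$ is less than the
minimum of $\Psi(U, \cdot)$ on the boundary of $W$. So the minimum over $W$ is attained in the
interior. It is positive if $W$ contains no biunimodular point.
\end{proof}

\section{The algorithm for a random unitary matrix}
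\label{s-random}

In this section $U$ is distributed according to the Haar measure on $U(n)$.

\begin{theorem}
There is an absolute constant $C$ such that the following hold for all $n \geq 2$ and $t \geq 0$.
\par
(a) Almost surely, $A_k$ converges to a stable matrix.
\par
(b) With probability at least $1 - e^{-tn}$, every stable matrix of the form $A(x,y)$ has entry
sum greater than $n - 15 \log n - C - 3t$.
\label{t-random}
\end{theorem}

By (a) and \ref{l-local}(a), the bound in (b) applies both to the limit of the algorithm and to
all local maxima of $S$. By \eqref{e-critical}, a stable matrix with entry sum $n - \Delta$ has
$\abs{r - \one}^2 = \abs{c - \one}^2 = 2\Delta$. Taking $t = 1$ gives the statement made in the
introduction.

Part (a) is proved in the appendix. For part (b) we compare the law of $\re U$ with Lebesgue
measure. Let $\cB$ be the set of real $n \times n$ matrices of operator norm at most $1$.

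\begin{lemma}
There is an absolute constant $C_0 \geq 1$ such that, for every Borel set $E$ of real
$n \times n$ matrices,
\begin{equation*}
\Prob(\re U \in E) \leq (C_0 n)^n \Bigl( \frac{\vol E}{\vol \cB} \Bigr)^{1/3}.
\end{equation*}
\label{l-volume}
\end{lemma}
\begin{proof}
We may assume that $E \subseteq \cB$. We write $\int$ for the mean over
$\varphi \in (-\pi/2, \pi/2)^n$, and put
\begin{equation*}
h = \prod_{j<l} \abs{2 \sin(\varphi_j - \varphi_l)}, \qquad
g = \prod_{j<l} \abs{2 \sin(\varphi_j + \varphi_l)}, \qquad
\lambda = h g \prod_j \abs{\sin \varphi_j}.
\end{equation*}

{\bf Step 1.} Let $w(\varphi) \in [0,1]$ be the probability that $O_1 D_{\cos\varphi} O_2 \in E$,
where $O_1$ and $O_2$ are independent Haar orthogonal matrices. We show that
\begin{equation}
\Prob(\re U \in E) = \frac{\int w h}{\int h}, \qquad
\frac{\vol E}{\vol \cB} = \frac{\int w \lambda}{\int \lambda}.
\label{e-laws}
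\end{equation}
The law of $R = \re U$ and Lebesgue measure are both invariant under left and right multiplication
by $O(n)$. So it is enough to identify the laws of the singular values.

The symmetric unitary matrix $G = U^T U$ is a sample from Dyson's circular orthogonal ensemble. If
its eigenvalues are written as $e^{2i\varphi_j}$, then $\varphi$ has density proportional to $h$
\cite[chapter 2]{fo}. Since $R^T R = (2I + G + G^{-1})/4$, the singular values of $R$ are the
$\cos\varphi_j$. For Lebesgue measure, the singular values $\sigma_j$ have density proportional to
$\prod_{j<l} \abs{\sigma_j^2 - \sigma_l^2}$ \cite[chapter 3]{fo}. The substitution
$\sigma_j = \cos\varphi_j$ turns this into a multiple of $\lambda$. This proves \eqref{e-laws}.

{\bf Step 2.} The mean of $\log h$ is zero, so $\int h \geq 1$ by Jensen's inequality. The function
$h$ is the modulus of the Vandermonde determinant of the numbers $e^{2i\varphi_j}$, so
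$h \leq n^{n/2}$ by Hadamard's inequality. Similarly, $hg$ is the modulus of the Vandermonde
determinant of the numbers $2\cos 2\varphi_j$. Column operations turn its $j$-th row into
$(1, 2\cos 2\varphi_j, \dotsc, 2\cos 2(n-1)\varphi_j)$. Hence $\lambda \leq (2\sqrt{n})^n$.

{\bf Step 3.} We show that $\int h^{3/2} \lambda^{-1/2} \leq (C_1 n^{5/4})^n$ for an absolute
constant $C_1$. Cauchy's determinant formula, with $\tau_j = \tan\varphi_j$, gives
\begin{equation*}
\Bigl( \frac{h}{g} \Bigr)^2 = \prod_{j<l} \Bigl( \frac{\tau_j - \tau_l}{\tau_j + \tau_l} \Bigr)^2
= \det \Bigl( \frac{2\tau_j}{\tau_j + \tau_l} \Bigr)
= \det \Bigl( \frac{2 \sin\varphi_j \cos\varphi_l}{\sin(\varphi_j + \varphi_l)} \Bigr).
\end{equation*}
Expand the determinant and use the subadditivity of the fourth root. With step 2, this yields
\begin{equation*}
h^{3/2} \lambda^{-1/2} = h^{1/2} \Bigl( \frac{h}{g} \Bigr)^{1/2} \prod_j \abs{\sin\varphi_j}^{-1/2}
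\leq (2n)^{n/4} \sum_{\nu \in S_n} \prod_j K(\varphi_j, \varphi_{\nu(j)}),
\end{equation*}
where
\begin{equation*}
K(\alpha, \alpha') = \abs{\sin\alpha \, \sin\alpha'}^{-1/8} \, \abs{\sin(\alpha + \alpha')}^{-1/4}.
\end{equation*}
The function $K(\alpha, \alpha)$ is integrable. The kernel $K$ is square integrable: by H\"older's
inequality with exponents $3$ and $3/2$, the mean of
$\abs{\sin\alpha'}^{-1/4} \abs{\sin(\alpha + \alpha')}^{-1/2}$ over $\alpha'$ is at most the mean of
$\abs{\sin}^{-3/4}$, for every $\alpha$. The integral of the term indexed by $\nu$ is a product over
the cycles of $\nu$. A fixed point contributes the mean of $K(\alpha, \alpha)$. A cycle of length
$p \geq 2$ contributes the trace of the $p$-th power of the integral operator with kernel $K$, which
is at most $\norm{K}_{L^2}^p$. So each of the $n!$ integrals is bounded by the $n$-th power of an
absolute constant, as required.

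{\bf Step 4.} By \eqref{e-laws}, H\"older's inequality and the last two steps,
\begin{align*}
\Prob(\re U \in E) \leq \int w h
&\leq \Bigl( \int w \lambda \Bigr)^{1/3} \Bigl( \int h^{3/2} \lambda^{-1/2} \Bigr)^{2/3} \\
&\leq \Bigl( \frac{\vol E}{\vol \cB} \Bigr)^{1/3} (2\sqrt{n})^{n/3} (C_1 n^{5/4})^{2n/3}.
\qedhere
\end{align*}
\end{proof}

We prove slightly more than \ref{t-random}(b). Say that $A \in U(n)$ is {\it almost stable} if
$Q_A(\eta, \xi) \geq -(\abs{\eta}^2 + \abs{\xi}^2)/n$ for all $\eta, \xi$. No condition is placed
on the imaginary parts of the line sums.

\begin{proposition}
Let $C = 3\log(49 e^3 C_0)$ and $\Delta = 15 \log n + C + 3t$. With probability at least
$1 - e^{-tn}$, one has $F(x,y) > n - \Delta$ for all $x, y \in \TT^n$ such that $A(x,y)$ is almost
stable.
\label{p-net}
\end{proposition}
\begin{proof}
Suppose that $A = A(x,y)$ is almost stable and $F(x,y) \leq n - \Delta$. Then $r_j, c_l \geq -1/n$ and
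$\sum r_j = \sum c_l \leq n - \Delta$. Let $x'$ and $y'$ be obtained by rounding the entries of $x$
and $y$ to the nearest $7n$-th roots of unity. Each entry moves by less than $1/(2n)$, so
$R' = \re A(x', y')$ satisfies $\norm{R - R'} \leq 1/n$. Let $u_j$ and $v_l$ be obtained by rounding
$r_j + 2/n$ and $c_l + 2/n$ up to multiples of $1/n$. They are positive, and
\begin{equation}
\sum_j u_j \leq n - \Delta + 3, \qquad \sum_l v_l \leq n - \Delta + 3.
\label{e-sums}
\end{equation}
For all real $\eta, \xi$ we have
\begin{equation*}
2\eta^T R' \xi \leq 2 \eta^T R \xi + \tfrac{1}{n}(\abs{\eta}^2 + \abs{\xi}^2)
\leq \eta^T D_u \eta + \xi^T D_v \xi .
\end{equation*}
In other words, $R'$ belongs to the set $E_{u,v} = D_u^{1/2} \cB D_v^{1/2}$. From $z \leq e^{z-1}$
and \eqref{e-sums}, we get
\begin{equation*}
\frac{\vol E_{u,v}}{\vol \cB} = \Bigl( \prod_j u_j \prod_l v_l \Bigr)^{n/2} \leq e^{n(3 - \Delta)}.
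\end{equation*}

There are $(7n)^{2n}$ choices for $(x', y')$. Since $\Delta \geq 3$, the vector $nu$ consists of
positive integers with sum at most $n^2$. So there are at most $\binom{n^2}{n} \leq (en)^n$ choices
for $u$, and as many for $v$. For fixed $x'$ and $y'$, the matrix $A(x', y')$ is Haar distributed.
By lemma \ref{l-volume}, the probability that $\re A(x', y') \in E_{u,v}$ for at least one of these
choices is at most
\begin{equation*}
(7n)^{2n} (en)^{2n} (C_0 n)^n e^{n(3 - \Delta)/3}
= \bigl( 49 e^3 C_0 \, n^5 e^{-\Delta/3} \bigr)^n = e^{-tn}. \qedhere
\end{equation*}
\end{proof}

A stable matrix is almost stable, so this proves \ref{t-random}(b).

\begin{remark}
\label{r-poly}
Proposition \ref{p-net} also applies to the familiar method of following directions of positive
curvature. If $A(x,y)$ is not almost stable, an eigenvalue computation gives a unit vector
$(\eta, \xi)$ with $Q_A(\eta, \xi) < -1/n$. Choose its sign so that the linear term in
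\eqref{e-taylor} is non-negative. The third derivative of
$\tau \mapsto F(x e^{i\tau\xi}, y e^{i\tau\eta})$ is a sum of eight terms, each of modulus at most
$\sqrt{n}$. So the step $\tau = n^{-3/2}/4$ increases $F$ by at least
\begin{equation*}
\frac{\tau^2}{2n} - \frac{4}{3}\sqrt{n}\, \tau^3 = \frac{1}{96 n^4}.
\end{equation*}
Since $\abs{F} \leq n$, we reach an almost stable matrix within $192 n^5$ steps. Thus, outside a set of
matrices of Haar measure at most $e^{-n}$, this method finds $x$ with $S(x) \geq n - O(\log n)$ from
every starting point.
\end{remark}

\appendix

\section{Proof of theorem \ref{t-random}(a)}
\label{ap}

The two ingredients are a dimension count and the avoidance of strict saddle points. The second follows
the pattern of \cite{lsjr}. We give a direct argument, since $T_U$ is neither invertible nor everywhere
continuous. ``Almost every'' and ``null'' refer to Haar measure.

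\begin{lemma}
For almost every $U$, the function $F$ has only finitely many critical points with $x_1 = 1$, and at none
of them does $A(x,y)$ have a line with sum zero.
\label{l-finite}
\end{lemma}
\begin{proof}
Let $Z \subseteq U(n)$ be the set of matrices with real line sums, and let $Z_0 \subseteq Z$ consist of those
with a zero line sum. These sets are semialgebraic. We use the standard facts on dimensions of fibers of
semialgebraic maps \cite[sections 2.8, 9.3]{bcr}.

The matrices with $A\one = \pm\one$ form a set of dimension $(n-1)^2$, disjoint from $Z_0$. For the other
matrices in $Z$, neither $r$ nor $c$ is proportional to $\one$. The vector $r$ lies on a sphere of dimension
$n-1$. Given $r$, the conditions $\abs{c}^2 = n$ and $\sum c_l = \sum r_j$ confine $c$ to a sphere of
dimension $n-2$. Given both, \eqref{e-critical} and $A\one = r$ prescribe $A$ on a two dimensional subspace of
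$\CC^n$, which leaves at most $(n-2)^2$ dimensions. So
\begin{equation*}
\dim Z \leq (n-1) + (n-2) + (n-2)^2 = (n-1)^2.
\end{equation*}
If an entry of $r$ is zero, then $r$ is confined to a sphere of dimension $n-2$. The same holds with $r$ and
$c$ interchanged. So $\dim Z_0 < (n-1)^2$.

The set of triples $(U, x, y)$ with $x_1 = 1$ and $A(x,y) \in Z$ is isomorphic to $Z \times \TT^{2n-1}$. Its
dimension is at most $n^2 = \dim U(n)$, so almost every fiber of its projection to $U(n)$ is finite. The part
coming from $Z_0$ has dimension less than $n^2$, so its image is null.
\end{proof}

\begin{lemma}
For almost every $U$, the preimage under $T_U$ of a null subset of $\TT^n$ is null.
\label{l-null}
\end{lemma}
\begin{proof}
Fix $x \in \TT^n$ and let $P(U,x) = \det \re (D_{Ux}^* U D_x)$. This is a real analytic function on the
connected manifold $U(n)$, and $P(I, x) = 1$. So it is non-zero for almost every $U$. By Fubini's theorem, for
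almost every $U$ one has $P(U,x) \neq 0$ for almost every $x$.

If $P(U,x) \neq 0$, then $Ux$ has no zero entry and $R = \re A(x, \sgn Ux)$ is invertible. The derivative of
$x \mapsto \sgn Ux$ at such a point is $D_r^{-1} R$. So this map is a local diffeomorphism outside a null set,
and therefore pulls null sets back to null sets. The same applies with $U^*$ in place of $U$, and $T_U$ is the
composition of the two maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-random}(a)]
Let $U$ satisfy the conclusions of \ref{l-finite} and \ref{l-null}.

{\bf Step 1.} {\it For every $x_0$, the sequence $A_k$ converges to a positive matrix.}
Let $s = \lim S(x_k)$, and let $(x,y)$ be a limit point of $(x_k, y_k)$. By \eqref{e-monotone},
\begin{equation*}
F(x,y) = \norm{Ux}_1 = \norm{U^* y}_1 = s .
\end{equation*}
So the line sums of $A(x,y)$ are real and non-negative. By \ref{l-finite}, they are positive, and $[x_k]$ has
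only finitely many limit points. By \ref{l-local}(b), each of these is a fixed point of $T_U$ near which $T_U$ is
continuous. So for large $k$ the sequence cannot jump from a small neighborhood of one of them to a small
neighborhood of another. Hence $[x_k]$ converges. The matrix $A(x, \sgn Ux)$ is a continuous function of $[x]$
near the limit, so $A_k$ converges too.

{\bf Step 2.} {\it If $A(x,y)$ is positive but not stable, then the starting vectors for which $[x_k] \to [x]$
form a null set.}
Use Euclidean coordinates on $X$, centered at $[x]$, in which the derivative $L$ of $T_U$ is positive
semidefinite. Let $E_+$ be the sum of the eigenspaces of $L$ with eigenvalue greater than $1$. It is non-zero by
\ref{l-local}(b). Let $\rho > 1$ be the least of these eigenvalues. Write a vector as $v = v_+ + v_-$, with
$v_+ \in E_+$ and $v_- \perp E_+$. Choose $\epsilon > 0$ with $\rho - 2\epsilon > 1 + 2\epsilon$, and choose a
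closed ball $V$ about $[x]$ on which $T_U - L$ is $\epsilon$-Lipschitz. Let $W$ be the closed set of points whose
forward orbit stays in $V$.

Suppose that two points of $W$ differ by a vector $v \neq 0$ with $\abs{v_-} \leq \abs{v_+}$. Then their images
differ by a vector $v'$ with
\begin{equation*}
\abs{v'_+} \geq (\rho - 2\epsilon) \abs{v_+}, \qquad
\abs{v'_-} \leq (1 + 2\epsilon) \abs{v_+} \leq \abs{v'_+}.
\end{equation*}
Repeating this, we find that the distance between the two orbits is unbounded, which is absurd. So $W$ meets each
translate of $E_+$ in at most one point, and $W$ is null. Every orbit that converges to $[x]$ enters $W$. The
assertion now follows from \ref{l-null}.

{\bf Step 3.} By \ref{l-finite}, only finitely many points $[x]$ arise in step 2. So for almost every pair
$(U, x_0)$, the limit of $A_k$ is stable. The run on $U$ from $x_0$ produces the same matrices as the run on
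$U D_{x_0}$ from $\one$, as long as no zero entries occur, which is the case for almost every pair. Since
$U D_{x_0}$ is Haar distributed, the theorem follows.
\end{proof}

\end{document}
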